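\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LPopt}{\mathrm{LP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}

\title{Approximating Graphic Multi-Depot TSP below $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Graphic Multi-Depot TSP, the vertices of an unweighted graph have to be covered by closed walks that start at given depots. Alimi, Dahlmeier, M\"omke, Pabst and Vargas Koch [2025] identified this problem as the bottleneck of their $2$-approximation for Graphic Multi-Path TSP. Dahlmeier, Luqu\'e, Pabst and Vargas Koch [2026] then gave a $3/2$-approximation for it. They asked whether the factor $3/2$ can be beaten for arbitrarily many depots, as it can for one depot.

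We answer this question with a deterministic polynomial-time algorithm of approximation factor $60/41<1.464$. It returns the better of two solutions. The first is obtained by rounding a sparse LP solution along a depth-first search forest, and is cheap when an optimal solution rarely visits a depot. The second is obtained from a cycle cover with forbidden triangles, and is cheap when depots are visited often.
\end{abstract}

\section{Introduction}
The factor $3/2$ of Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} is the standard benchmark for the Traveling Salesman Problem (TSP) and its variants. In Graphic TSP, where distances are measured in an unweighted graph, factors well below $3/2$ have been known since 2011. In this paper we obtain such a factor for an arbitrary number of salesmen.

In Graphic Multi-Path TSP, we are given an unweighted graph and pairs $(s_1,t_1),\dots,(s_k,t_k)$. We look for $s_i$-$t_i$ walks of minimum total length that together visit all vertices. Graphic Multi-Depot TSP is the case where $s_i=t_i$ for all $i$. Alimi et al.~\cite{ADMPV25}, who call it Graphic Uncapacitated Multi-Depot VRP, showed that it is the worst case of their analysis for Graphic Multi-Path TSP. They asked how the techniques for Graphic TSP can be used when $k$ is unbounded. Dahlmeier et al.~\cite{DLPV26} obtained the factor $3/2$ for Graphic Multi-Depot TSP, and $4/3$ on subcubic graphs. They left open whether a factor below $3/2$ is possible on all graphs. Our main result shows that it is.

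\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time $\frac{60}{41}$-approximation algorithm for Graphic Multi-Depot TSP, where the number of depots is part of the input.
\end{theorem}

The algorithms for Graphic TSP rely on the fact that a tour crosses every cut. With many depots this fails, and we do not know which cuts an optimal solution avoids. Moreover, a walk may pass through depots that do not have to be visited at all.

We show that the damage from both effects is proportional to the number $\kappa$ of depot visits in an optimal solution. To describe the idea, let $n$ be the number of vertices that are not depots. Suppose that an optimal solution has length $n+\kappa$ and serves at least two such vertices between any two depot visits.

Our first algorithm builds on the approach of M\"omke and Svensson~\cite{MS16}. We solve an LP that permits small cuts but charges for them, and we run a depth-first search on a sparse solution. Only the cuts that contain exactly one edge of the search forest have to be repaired. The key step, Lemma~\ref{lem:repair}, shows that the charge in the LP pays for all these repairs. The resulting cost is at most $\frac{36}{25}n+\frac{12}{5}\kappa$.

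This bound is poor for large $\kappa$, and the bound $\frac32(n+\kappa)$ of~\cite{DLPV26} leaves no room either. Our second algorithm removes the dependence on $\kappa$ altogether. It computes a cycle cover in which the parity at the depots is handled exactly, and in which a maximal family of edge-disjoint triangles is forbidden. All other triangles can be merged with neighboring cycles at a discount, and the cost is at most $\frac32 n$. The better of the two bounds is at most $\frac{60}{41}(n+\kappa)$.

By the reduction of~\cite{ADMPV25}, the result carries over to instances of Graphic Multi-Path TSP whose sinks are close to their sources.

\begin{theorem}\label{thm:multipath}
For Graphic Multi-Path TSP, a solution of cost at most $\frac{60}{41}\OPT+\frac{101}{41}\sum_{i}\dist(s_i,t_i)$ can be computed in polynomial time.
\end{theorem}

\subsection{Further Related Work}
For Graphic TSP, the factor $3/2$ was first beaten by Oveis Gharan, Saberi and Singh~\cite{OSS11}. It was reduced to $1.461$ by M\"omke and Svensson~\cite{MS16}, to $13/9$ by Mucha~\cite{Muc14}, to $7/5$ by Seb\H{o} and Vygen~\cite{SV14}, and to $7/5-3/320$ by Gupta, Sohrabi and Tun\c{c}el~\cite{GST26}. Up to an additive $\varepsilon$, these factors extend to a constant number of depots~\cite{TVZ22}.

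For Multi-Depot TSP in general metrics, the natural version of the Christofides--Serdyukov algorithm has factor exactly $2-1/k$~\cite{XXR11}. The factors $3/2$~\cite{XR15} and $3/2+\varepsilon$~\cite{DKM23} are known with running time exponential in $k$. Zhao, Liu and Xiao~\cite{ZLX26} achieve $1+1/\sqrt2$ in polynomial time. For Multi-Path TSP in general metrics, Alimi and Ruderer~\cite{AR26} improved the factor $2.214$ of B\"ohm et al.~\cite{BFMS25} to $1.8833$.

Several of our tools come from this literature. The greedy depth-first search on an extreme point and the splitting of vertices are due to M\"omke and Svensson~\cite{MS16}, and our estimate for back edges is that of Mucha~\cite{Muc14}. Completing an even subgraph by doubled edges is used for subcubic graphs in~\cite{WYY23,DLPV26}. Our LP is a variant of the multi-commodity relaxations in~\cite{BFMS25,ADMPV25}, and commodities are also used to pay for deficient cuts in~\cite{AR26}. Triangle-free cycle covers were used for TSP by Papadimitriou and Yannakakis~\cite{PY93}.

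\section{An LP-Formulation}\label{sec:lp}
We study the following problem.\\[1em]
\textsc{Graphic Multi-Depot TSP}\vspace*{-0.2cm}
\begin{description}
\item[Input:] A connected simple graph $G=(V,E)$ and a nonempty set of depots $D\subseteq V$.\vspace*{-0.2cm}
\item[Question:] Find a (possibly trivial) closed walk from each depot, such that every vertex lies on some walk and the total length of the walks is minimum.
\end{description}

The vertices in $N:=V\setminus D$ are the \emph{clients}, and we assume $n:=|N|\ge1$. Let $\K$ be the set of components of $G[N]$, viewed as vertex sets. We write $\dist$ for the distance in $G$. A multiset of edges is \emph{even} if all its degrees are even. Both of our algorithms construct an even multiset and then complete it as follows.

\begin{lemma}\label{lem:complete}
Let $Z$ be an even multiset of edges of $G$, and suppose that $q$ components of $(V,Z)$ contain no depot. Then a solution of cost at most $|Z|+2q$ can be found in polynomial time.
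\end{lemma}
\begin{proof}
While some component has no depot, add two copies of an edge of $G$ leaving it. Each step reduces the number of such components. In the end, take an Euler tour of each component, starting at one of its depots.
\end{proof}

\paragraph{Links and runs.}
For the analysis, fix an optimal solution, of cost $\OPT$, and mark one occurrence of each client. The marks cut the nontrivial closed walks into $n$ subwalks, which we call \emph{links}. A link is \emph{anchored} if it contains a depot, in which case it has length at least~$2$. Every nontrivial walk has an anchored link.

The anchored links divide the cyclic sequences of marked clients into \emph{runs}. Each run lies within one component in $\K$. Let $\kappa$ be the number of runs, which equals the number of anchored links. Let $\kappa_1$ be the number of runs that consist of a single client. Then
\begin{equation}\label{eq:opt}
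\OPT=n+\kappa+\sigma,\qquad\text{where}\quad
\sigma:=\sum_{P\text{ anchored}}(|P|-2)+\sum_{P\text{ not anchored}}(|P|-1)\ \ge\ 0 .
\end{equation}

\paragraph{The LP.}
Our LP lives on the complete graph on $N$. For $W\subseteq N$, let $\delta(W)$ be the set of pairs of clients with exactly one end in $W$. A pair $e=uv$ is \emph{short} if it is an edge of $G$, and \emph{long} otherwise.

Besides the variables $x_e$, there is a commodity for each client $r$. It has variables $x^r_e$ for all pairs $e$, and variables $y^r_v$ for all clients $v$ in the same component $K\in\K$ as $r$. Intuitively, $x$ is a collection of cycles, and $y^r_v=1$ means that $r$ represents, within $K$, the cycle through $v$.
\begin{alignat}{2}
\text{minimize}\quad&\sum_{e\text{ long}}\dist(e)\,x_e+2\sum_{r\in N}y^r_r-\sum_{v\in N}\Bigl(1-\tfrac12x(\delta(v))\Bigr)\hspace{-6cm}\tag{LP}\\
\text{s.\,t.}\quad&x(\delta(v))\le2,&\qquad&\forall v\in N,\label{lp:degree}\\
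&\textstyle\sum_{r\in K}x^r_e\le x_e,&&\forall K\in\K,\ \forall e,\label{lp:capacity}\\
&x^r(\delta(W))\ge2y^r_v,&&\forall K\in\K,\ r,v\in K,\ v\in W\subseteq N\setminus\{r\},\label{lp:cut}\\
&\textstyle\sum_{r\in K}y^r_v=1,&&\forall K\in\K,\ v\in K,\label{lp:cover}\\
&x,\ x^r,\ y^r\ge0,&&\forall r\in N.\notag
\end{alignat}
Constraints~\eqref{lp:cut} can be separated by minimum cut computations, so (LP) can be solved in polynomial time. We write $\LPopt$ for its optimal value. Short pairs have no length in the objective, so $\LPopt$ only measures the overhead beyond one edge per client.

\begin{lemma}\label{lem:lpvalue}
We have $\LPopt\le4\kappa-\kappa_1+2\sigma$.
\end{lemma}
\begin{proof}
Take the cyclic sequences of marked clients and remove every client that forms a run on its own. Each nonempty remaining sequence has at least two clients. We regard it as a cycle in the complete graph on $N$, which is a doubled pair if it has exactly two clients. We regard each removed client as a cycle without edges. Let $x$ be the sum of the incidence vectors of all these cycles.

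For each cycle $Q$ and each $K\in\K$ that it meets, choose a client $r\in Q\cap K$. Let $x^r$ be the incidence vector of $Q$, and set $y^r_v=1$ for $v\in Q\cap K$. All other variables are $0$. This solution is feasible.

Each nonempty set $Q\cap K$ contains a whole run, so $\sum_ry^r_r\le\kappa$. The last sum in the objective equals $\kappa_1$. Each long pair on a cycle replaces either one link of length at least $2$ or several anchored links. Thus the first sum is at most
\[
\sum_{P\colon|P|\ge2}|P|\ \le\ 2\sum_P(|P|-1)\ =\ 2(\kappa+\sigma).\qedhere
\]
\end{proof}

From now on, fix an optimal solution of (LP), with vectors $x^*$, $x^r$ and $y^r$. For distinct clients $u,v$ in the same component of $G[N]$, let
\[
\lambda(u,v):=\min\{x^*(\delta(W))\colon u\in W\subseteq N\setminus\{v\}\}\ \le\ 2 .
\]
For a single tour, all these values would be $2$. The next lemma bounds their total deficiency.

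\begin{lemma}\label{lem:deficiency}
Fix any linear order $<$ of a component $K\in\K$. Let $w_v:=1$ for its first vertex, and $w_v:=1-\frac12\max_{u<v}\lambda(u,v)$ for all others. Then $\sum_{v\in K}w_v\le\sum_{r\in K}y^r_r$.
\end{lemma}
\begin{proof}
Let $T$ be a Gomory--Hu tree for the capacities $x^*$ and the terminal set $K$, see~\cite[Chapter~15]{Sch03}. That is, $T$ is a tree on $K$, and for each edge $e=uv$ of $T$ there is a set $W_e\subseteq N$ such that $x^*(\delta(W_e))=\lambda(u,v)$ and $W_e\cap K$ is a component of $T-e$.

For fixed $r\in K$, assign each $v\in K\setminus\{r\}$ to the first edge $e$ on its path to $r$ in $T$. This is a bijection, and $W_e$ separates $v$ from $r$. Hence \eqref{lp:capacity}--\eqref{lp:cover} give
\[
\sum_{uv\in T}\lambda(u,v)\ \ge\ \sum_{r\in K}\sum_{e\in T}x^r(\delta(W_e))\ \ge\ \sum_{r\in K}\sum_{v\ne r}2y^r_v\ =\ 2|K|-2\sum_{r\in K}y^r_r .
\]
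For $\tau\ge0$, the relation ``$u=v$ or $\lambda(u,v)>\tau$'' is an equivalence relation on $K$. Suppose it has $m_\tau$ classes. Exactly $|K|-m_\tau$ vertices $v$ have some $u<v$ with $\lambda(u,v)>\tau$, while at most $|K|-m_\tau$ edges $uv$ of $T$ have $\lambda(u,v)>\tau$. Integrating over $\tau$ yields $\sum_{v\in K}2(1-w_v)\ge\sum_{uv\in T}\lambda(u,v)$, and the claim follows.
\end{proof}

\section{Rounding the LP}\label{sec:rounding}
This section presents the algorithm for the case of few runs. We first describe its three phases and then summarize them in Algorithm~\ref{alg:lp}.

\paragraph{Sparsification phase.}
We compute an extreme point $x$ of the polytope defined by $x\ge0$ and
\begin{equation}\label{eq:sparse}
\begin{aligned}
x_e&=x^*_e&&\text{for all long pairs }e,\\
x(\delta(v))&=x^*(\delta(v))&&\text{for all }v\in N,\\
x(\delta(W))&\ge f(W)&&\text{for all }W\subseteq N.
\end{aligned}
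\end{equation}
Here $f(W)$ is the largest value $\lambda(u,v)$ with $u\in W$ and $v\notin W$ in the same component of $G[N]$, and $f(W)=0$ if there is no such pair. The polytope contains $x^*$. Let $S$ be the set of short pairs $e$ with $x_e>0$.

\paragraph{Search phase.}
Let $A$ be an inclusion-minimal set of short pairs such that $(N,S\cup A)$ has the same components as $G[N]$. In each component of $(N,S\cup A)$ we run a depth-first search from an arbitrary root. Among the edges from the current vertex to unvisited vertices, the search always follows one of largest $x$-value.

For a client $v$, let $U_v$ consist of $v$ and its descendants. For a client $c$ that is not a root, let $p(c)$ be its parent, and let $B_c$ be the set of non-tree edges of $S$ between $U_c$ and $p(c)$. Every non-tree edge lies in exactly one set $B_c$. From now on, the letter $c$ always denotes a client that is not a root.

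\paragraph{Parity phase.}
We build a multigraph $\widehat G$ whose vertices are the clients and a \emph{gate} $g_c$ for each $c$. It has the following edges:
\begin{itemize}
\item for each $c$, two \emph{forest edges}: $cg_c$ of cost $1$ and $g_c\,p(c)$ of cost $0$;
\item for each edge $u\,p(c)\in B_c$, a \emph{back edge} $ug_c$ of cost $1$;
\item for each $c$, a \emph{bypass edge} $c\,p(c)$ of cost $1$;
\item for each long pair $e$, two parallel \emph{long edges} of cost $\dist(e)$.
\end{itemize}
We compute an even set $Z$ of edges of $\widehat G$ that minimizes
\[
\Phi(Z):=\mathrm{cost}(Z)+2\cdot|\{c\colon \deg_Z(g_c)=0\}|.
\]
Then we identify each gate $g_c$ with $p(c)$, discard the resulting loops, and replace long edges by shortest paths in $G$. Finally, we apply Lemma~\ref{lem:complete}.

\begin{algorithm}[t]
\caption{Rounding the LP}\label{alg:lp}
\begin{algorithmic}[0]
\State \textbf{Input:} Graph $G=(V,E)$, depots $D$.
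\State \textbf{Output:} Closed walks from the depots that cover $V$.
\State \textbf{Sparsification Phase:}
\State Solve (LP) and compute an extreme point $x$ of~\eqref{eq:sparse}.
\State \textbf{Search Phase:}
\State Run a depth-first search in $(N,S\cup A)$ that prefers edges of large $x$-value.
\State \textbf{Parity Phase:}
\State Build $\widehat G$ and compute an even edge set $Z$ minimizing $\Phi(Z)$.
\State Map $Z$ to a multiset $Z'$ of edges of $G$.
\State \Return the completion of $Z'$ given by Lemma~\ref{lem:complete}.
\end{algorithmic}
\end{algorithm}

\subsection{Correctness}
Recall that a \emph{$b$-factor} is a set of edges in which every vertex $v$ has degree exactly $b(v)$.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:lp} runs in polynomial time and returns a solution of cost at most $\Phi(Z)+2|\K|$.
\end{lemma}
\begin{proof}
The system~\eqref{eq:sparse} can be separated by minimum cut computations, so an extreme point can be found in polynomial time.

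To minimize $\Phi$, choose for each vertex $v$ of $\widehat G$ an even number $b(v)\ge\max\{2,\deg(v)\}$, and attach $b(v)/2$ loops to $v$. One loop at each gate has cost $2$, and all other loops have cost $0$. An edge set $Z$ extends by loops to a $b$-factor if and only if it is even, and the cheapest extension costs $\Phi(Z)$. A minimum cost $b$-factor can be found in polynomial time~\cite[Chapter~33]{Sch03}.

The multiset $Z'$ is even and has size $\mathrm{cost}(Z)$. If $g_c$ is not isolated in $Z$, then it has degree at least $2$, so $Z'$ contains an edge between $U_c$ and $p(c)$. Suppose we add the edge $c\,p(c)$ for every isolated gate $g_c$. By induction from the leaves, each set $U_v$ then becomes connected. Hence the clients lie in at most $|\K|+|\{c\colon\deg_Z(g_c)=0\}|$ components of $(V,Z')$. Lemma~\ref{lem:complete} gives the claim.
\end{proof}

\subsection{Approximation Guarantee}
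We bound the minimum of $\Phi$ by the expected value of $\Phi$ for a random even set. We begin with the back edges.

\begin{lemma}\label{lem:back}
Every edge $e\in B_c$ has $x_e\le1$, and $\sum_c\bigl(x(B_c)-\frac43\bigr)^+\le\frac{n}{15}$, where $t^+:=\max\{t,0\}$.
\end{lemma}
\begin{proof}
We first show that $\sum_c|B_c|\le n$. The function $f$ is a maximum of pairwise connectivity requirements and hence weakly supermodular. By the uncrossing lemma for such functions~\cite{Jai01}, there is a laminar family $\mathcal L$ of sets with $x(\delta(W))=f(W)$ whose cut vectors span those of all such sets, on the support of $x$.

As $x$ is an extreme point, the cut vectors of $\mathcal L$ and of the singletons, restricted to $S$, span $\mathbb R^S$. Now restrict them further to the edges of one component $C$ of $(N,S)$. The vector of $W$ then depends only on $W\cap C$, and a laminar family on $C$ has at most $2|C|-1$ nonempty members. So $C$ has at most $2|C|-1$ edges. The edges of $A$ are bridges of $(N,S\cup A)$, so the search forest contains $|C|-1$ edges of $C$. Thus $C$ has at most $|C|$ non-tree edges, and $\sum_c|B_c|\le n$.

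When the search moved from $p(c)$ to $c$, all of $U_c$ was unvisited. Therefore $x_e\le x_{c\,p(c)}$ for all $e\in B_c$. Moreover, $x(B_c)+x_{c\,p(c)}\le2$ by~\eqref{lp:degree}. This gives $x_e\le1$ and, with $j:=|B_c|$,
\[
x(B_c)-\frac43\ \le\ \frac{2j}{j+1}-\frac43\ \le\ \frac{j}{15}.
\]
The last inequality is equivalent to $(j-4)(j-5)\ge0$, which holds for every integer $j\ge0$.
\end{proof}

Next, we measure how well a subtree remains connected when its parent is deleted. For $c$ in the component $K\in\K$, let
\[
h_c:=\min\bigl\{x\bigl(\delta(W)\setminus\delta(p(c))\bigr)\colon W\subseteq N,\ W\cap K=U_c\bigr\}.
\]
We will need the bypass edge of $c$ to the extent that $h_c$ falls short of $1$. The following lemma shows that the last two terms in the objective of (LP) pay for this.

\begin{lemma}\label{lem:repair}
We have
\[
|\K|+\sum_c(1-h_c)^+\ \le\ 2\sum_{r\in N}y^r_r-\sum_{v\in N}\Bigl(1-\tfrac12x(\delta(v))\Bigr).
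\]
\end{lemma}
\begin{proof}
Fix $K\in\K$, order it by the time of first visit in the search, and define $w_v\ge0$ as in Lemma~\ref{lem:deficiency}. No vertex of $U_v$ precedes $v$. Hence~\eqref{eq:sparse} implies
\begin{equation}\label{eq:first}
x(\delta(W))\ge2(1-w_v)\qquad\text{whenever }v\in W\cap K\subseteq U_v .
\end{equation}

Fix $p\in K$. For $W\subseteq N\setminus\{p\}$, let $h(W):=x(\delta(W)\setminus\delta(p))$, and let $x(p,W)$ be the total value of the pairs between $p$ and $W$. For each child $c$ of $p$, choose an inclusion-minimal set $W_c$ attaining $h_c$.

These sets are pairwise disjoint. Indeed, $h$ is a cut function on $N\setminus\{p\}$, so distinct children $c,c'$ satisfy
\[
h(W_c\setminus W_{c'})+h(W_{c'}\setminus W_c)\le h(W_c)+h(W_{c'}).
\]
The two sets on the left meet $K$ in $U_c$ and $U_{c'}$, respectively. They therefore also attain $h_c$ and $h_{c'}$, and minimality gives $W_c\cap W_{c'}=\emptyset$.

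Let $\gamma_c:=1-h_c-w_c$. By~\eqref{eq:first} we have $x(p,W_c)+h_c=x(\delta(W_c))\ge2(1-w_c)$, that is,
\[
x(p,W_c)-h_c\ge2\gamma_c .
\]
Let $I$ be the set of children of $p$ with $\gamma_c>0$, and let $W:=\{p\}\cup\bigcup_{c\in I}W_c$. Applying~\eqref{eq:first} to $p$ and $W$ gives
\[
2(1-w_p)\ \le\ x(\delta(W))\ \le\ x(\delta(p))-\sum_{c\in I}\bigl(x(p,W_c)-h_c\bigr)\ \le\ x(\delta(p))-2\sum_{c\in I}\gamma_c .
\]
Since $(1-h_c)^+\le w_c+\gamma_c^+$, we conclude that
\[
\sum_{c\colon p(c)=p}(1-h_c)^+\ \le\ \sum_{c\colon p(c)=p}w_c\ +\ w_p-\Bigl(1-\tfrac12x(\delta(p))\Bigr).
\]
This also holds if $p$ is a leaf. We sum over all $p\in K$ and use that the root has $w$-value $1$:
\[
1+\sum_{c\in K}(1-h_c)^+\ \le\ 2\sum_{v\in K}w_v-\sum_{v\in K}\Bigl(1-\tfrac12x(\delta(v))\Bigr).
\]
It remains to apply Lemma~\ref{lem:deficiency} and to sum over $K\in\K$.
\end{proof}

We now define the marginals of our random even set. Let $\beta:=3/5$, and let $z$ be the following vector on the edges of $\widehat G$:
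\[
z:=\begin{cases}
\beta&\text{on each forest edge},\\
\beta x_e&\text{on the back edge obtained from }e,\\
\beta(1-h_c)^+&\text{on the bypass edge }c\,p(c),\\
\beta x_e/2&\text{on each of the two long edges obtained from }e.
\end{cases}
\]
By~\eqref{lp:degree} and Lemma~\ref{lem:back}, all entries lie in $[0,\beta]$.

\begin{lemma}\label{lem:polytope}
The vector $z$ is a convex combination of incidence vectors of even edge sets of $\widehat G$.
\end{lemma}
\begin{proof}
By the theorem of Edmonds and Johnson~\cite{EJ73}, see~\cite[Chapter~29]{Sch03}, a vector $z$ with entries in $[0,1]$ is such a combination if and only if
\[
z(C\setminus B)+\sum_{e\in B}(1-z_e)\ge1
\]
for every cut $C$ and every $B\subseteq C$ of odd size. For $|B|\ge3$, this follows from $3(1-\beta)\ge1$. It remains to show that $z(C\setminus\{e\})\ge z_e$ for every $e\in C$.

This is clear if $e$ is a long edge, since $C$ also contains its parallel copy. Otherwise, the ends of $e$ are connected by forest edges, so $C$ contains a forest edge. If it contains one that differs from $e$, we are done because $z_e\le\beta$.

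So assume that $e\in\{cg_c,\ g_c\,p(c)\}$ is the only forest edge in $C$. Let $W$ be the set of clients on the side of $c$. Then $W$ is the union of $U_c$ and some other components of $G[N]$.

Consider a pair $e'\in\delta(W)\setminus\delta(p(c))$ with $x_{e'}>0$. If $e'$ is long, then both of its copies lie in $C$. If $e'$ is short, then it joins a vertex of $U_c$ to a proper ancestor of $p(c)$. Its back edge ends at a gate between $p(c)$ and the root, and so it lies in $C$. In both cases, $e'$ contributes $\beta x_{e'}$ to $z(C\setminus\{e\})$. The bypass edge $c\,p(c)$ also lies in $C$. Hence
\[
z(C\setminus\{e\})\ \ge\ \beta h_c+\beta(1-h_c)^+\ \ge\ \beta .\qedhere
\]
\end{proof}

The marginals alone do not prevent a gate from being isolated too often. For this we use a version of the known integrality of degree-bounded join polytopes, see~\cite[Chapter~36]{Sch03}. We include a short proof.

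\begin{lemma}\label{lem:concentrated}
There is a random even edge set $Y$ of $\widehat G$ with marginals $z$ such that every vertex $g$ satisfies $\mathbb P[\deg_Y(g)=0]\le\bigl(1-\frac12\mathbb E[\deg_Y(g)]\bigr)^+$.
\end{lemma}
\begin{proof}
Among the distributions on even sets with marginals $z$, choose one that minimizes $\mathbb E[\sum_v\deg_Y(v)^2]$. It suffices to show that whenever $\deg_Y(g)=0$ has positive probability, $\deg_Y(g)$ only takes the values $0$ and $2$. Suppose instead that the support contains sets $Y_1,Y_2$ with $\deg_{Y_1}(g)\ge4$ and $\deg_{Y_2}(g)=0$.

At each vertex $v\ne g$, pair up the incident edges of the even set $Y_1\triangle Y_2$. In doing so, pair as many edges of $Y_1$ with edges of $Y_2$ as possible. The remaining $|\deg_{Y_1}(v)-\deg_{Y_2}(v)|$ edges all belong to the set with the larger degree at $v$. Now leave $g$ along an edge of $Y_1$ and follow the pairs until the first return to $g$. This gives a closed trail $R\subseteq Y_1\triangle Y_2$.

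The sets $Y_1\triangle R$ and $Y_2\triangle R$ are even, and their incidence vectors have the same sum as those of $Y_1$ and $Y_2$. At every vertex, the two new degrees lie between the two old ones, and at $g$ they lie strictly between them. Moving a small probability from $Y_1,Y_2$ to the new sets therefore preserves the marginals and decreases the objective, a contradiction.
\end{proof}

\begin{lemma}\label{lem:alg1}
Algorithm~\ref{alg:lp} returns a solution of cost at most
\[
\frac{36}{25}\,n+\frac35\,\LPopt\ \le\ \frac{36}{25}\,n+\frac{12}{5}\,\kappa-\frac35\,\kappa_1+\frac65\,\sigma .
\]
\end{lemma}
\begin{proof}
Let $Y$ be as in Lemma~\ref{lem:concentrated}. The edges of $Y$ at a gate $g_c$ have expected cost $m_c:=\beta+\beta x(B_c)$, and the expected degree of $g_c$ is $m_c+\beta$. These edges and the penalty for $g_c$ therefore contribute at most
\[
m_c+(2-m_c-\beta)^+=\max\{m_c,\,2-\beta\}=\frac75+\frac35\Bigl(x(B_c)-\frac43\Bigr)^+
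\]
to $\mathbb E[\Phi(Y)]$. There are $n-|\K|$ gates. Adding the bypass edges and the long edges, we obtain
\[
\mathbb E[\Phi(Y)]+2|\K|\ \le\ \frac75\,n+\frac35\sum_c\Bigl(x(B_c)-\frac43\Bigr)^+
+\frac35\Bigl(|\K|+\sum_c(1-h_c)^++\sum_{e\text{ long}}\dist(e)\,x_e\Bigr).
\]
By Lemma~\ref{lem:back}, the second term is at most $n/25$. The vectors $x$ and $x^*$ have the same degrees and agree on the long pairs. So Lemma~\ref{lem:repair} bounds the last bracket by $\LPopt$. Since $\Phi(Z)\le\mathbb E[\Phi(Y)]$, the claim follows from Lemmas~\ref{lem:correct} and~\ref{lem:lpvalue}.
\end{proof}

\section{Cycle Covers with Forbidden Triangles}\label{sec:cover}
We turn to the algorithm for the case of many runs. It covers the clients by cycles, some of which pass through depots. Connecting a cycle without a depot costs $2$, which is at most half of its length unless the cycle is a triangle. To deal with triangles, we use the following result.

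\begin{theorem}[Kobayashi~\cite{Kob22}]\label{thm:kobayashi}
Given a graph with edge weights and a family $\T$ of pairwise edge-disjoint triangles, one can find in polynomial time a maximum weight edge set that has maximum degree at most $2$ and contains no triangle of $\T$.
\end{theorem}

For $b$ with values in $\{1,2\}$, this also yields a minimum weight $b$-factor containing no triangle of $\T$, provided that one exists. To see this, replace each weight $\omega_e$ by $L-\omega_e$ for a large number $L$. Then attach to each vertex with $b(v)=1$ a pendant edge that is heavier than all original edges together.

\paragraph{Cover phase.}
Let $\T$ be an inclusion-maximal family of pairwise edge-disjoint triangles in $G[N]$. For clients $u,v$, possibly equal, let
\[
\dist_D(u,v):=\min_{d\in D}\bigl(\dist(u,d)+\dist(d,v)\bigr)\ \ge\ 2 .
\]
We define a simple graph $G^\circ$ with edge weights $\omega$. Each client $v$ is a vertex with $b(v)=2$. For $i\in\{1,2\}$, it has a \emph{port} $v^i$ and a \emph{switch} $\bar v^i$, with $b(v^i)=b(\bar v^i)=1$. The edges are:
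\begin{itemize}
\item a \emph{direct edge} $uv$ of weight $\frac32(\dist(u,v)-1)$ between any two distinct clients;
\item a \emph{depot edge} $u^iv^j$ of weight $\dist_D(u,v)-2$ between any two distinct ports;
\item for each client $v$, edges $\bar v^1v^1$, $\bar v^2v^2$ and $v\bar v^1$ of weight $0$, and an edge $v\bar v^2$ of weight $\frac12$.
\end{itemize}
We compute a minimum weight $b$-factor $M$ of $G^\circ$ that contains no triangle of $\T$.

In a $b$-factor, the port $v^i$ is covered by a depot edge if and only if the edge $v\bar v^i$ is used. Hence, if we identify all ports with their clients, the direct edges and depot edges of $M$ form disjoint cycles that cover $N$. Loops and cycles with two edges can occur, but they contain a depot edge. We map the cycles to closed walks in $G$. A direct edge becomes a shortest path, and a depot edge becomes a shortest walk through a depot.

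\paragraph{Merging phase.}
A cycle is \emph{bad} if it consists of three direct edges that form a triangle in $G[N]$. A bad cycle $Q$ is not in $\T$. By maximality, it shares an edge $uv$ with some triangle $uvt\in\T$. The client $t$ lies on another cycle $Q'$, and we let $Q$ \emph{point to} $Q'$. To \emph{merge} $Q$ means to replace its edge $uv$ by the two edges $ut$ and $tv$.

The pointers may form directed circuits. These circuits are disjoint, and each consists of at least two bad cycles. We merge all bad cycles except for one on each directed circuit, and then apply Lemma~\ref{lem:complete}.

\begin{algorithm}[t]
\caption{Cycle cover with forbidden triangles}\label{alg:cover}
\begin{algorithmic}[0]
\State \textbf{Input:} Graph $G=(V,E)$, depots $D$.
\State \textbf{Output:} Closed walks from the depots that cover $V$.
\State \textbf{Cover Phase:}
\State Greedily choose a maximal family $\T$ of edge-disjoint triangles in $G[N]$.
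\State Compute a minimum weight $b$-factor $M$ of $G^\circ$ that contains no triangle of $\T$.
\State Map the cycles of $M$ to closed walks in $G$.
\State \textbf{Merging Phase:}
\State Merge all bad cycles, except for one on each directed circuit of pointers.
\State \Return the completion given by Lemma~\ref{lem:complete}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:alg2}
Algorithm~\ref{alg:cover} runs in polynomial time and returns a solution of cost at most
\[
\frac32\,n+\frac12\,\kappa_1+\frac32\,\sigma .
\]
\end{lemma}
\begin{proof}
We first show that $M$ exists and that $\omega(M)\le\frac12\kappa_1+\frac32\sigma$. Represent each anchored link of the optimal solution by a depot edge, and every other link by a direct edge. A client uses its second port only if it needs both, which happens exactly when it forms a run on its own. Together with the appropriate edges at the switches, this gives a $b$-factor. As every nontrivial walk has an anchored link, no direct edge is needed twice and no triangle of $\T$ occurs. By~\eqref{eq:opt}, the weight is at most $\frac12\kappa_1+\frac32\sigma$. The running time now follows from Theorem~\ref{thm:kobayashi}.

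Merging keeps all degrees even. It also keeps the clients of each cycle connected, and it connects a bad cycle to the cycle it points to. Following the pointers from any merged cycle leads to an unmerged one. So the completion costs at most $2$ for each unmerged cycle without a depot edge, and we charge this amount to that cycle.

For a cycle $Q$, let $m$ be its number of clients, and let $\omega(Q)$ be its weight, including the edges at the switches of its clients. We distinguish three cases.

\medskip\noindent\textbf{Case 1: $Q$ has $j\ge1$ depot edges.}
Suppose that $s$ clients of $Q$ use both ports. The depot edges divide $Q$ into $j$ paths, of which $j-s$ contain a direct edge. Thus $j-s\le m-j$, that is, $m+j\le\frac32m+\frac12s$. Write the length of the closed walk as $m+j+\eta$. Here $\eta$ is the sum of $\dist(u,v)-1$ over the direct edges and of $\dist_D(u,v)-2$ over the depot edges. Since $\omega(Q)\ge\frac12s+\eta$, the cost of $Q$ is at most $\frac32m+\omega(Q)$.

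\medskip\noindent\textbf{Case 2: $Q$ has no depot edge and is not bad.}
Then $m\ge3$, and the closed walk has length $\ell\ge4$. The cost of $Q$ is at most
\[
\ell+2\ \le\ \tfrac32\ell\ =\ \tfrac32m+\omega(Q).
\]

\medskip\noindent\textbf{Case 3: $Q$ is bad.}
Then $\frac32m+\omega(Q)=\frac92$. The cost of $Q$ is $4$ if it is merged, and at most $5$ otherwise. Each unmerged bad cycle can be paired with a merged one on the same directed circuit. So the average cost of a bad cycle is at most $\frac92$.

\medskip
Summing over all cycles bounds the total cost by $\frac32n+\omega(M)$.
\end{proof}

\section{Graphic Multi-Depot TSP and Graphic Multi-Path TSP}
We now combine the two algorithms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithms~\ref{alg:lp} and~\ref{alg:cover} and return the cheaper solution. Its cost is at most any convex combination of the bounds in Lemmas~\ref{lem:alg1} and~\ref{lem:alg2}. In particular, it is at most
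\begin{align*}
&\frac{25}{41}\Bigl(\frac{36}{25}n+\frac{12}{5}\kappa-\frac35\kappa_1+\frac65\sigma\Bigr)
+\frac{16}{41}\Bigl(\frac32n+\frac12\kappa_1+\frac32\sigma\Bigr)\\
&\qquad=\frac{60n+60\kappa-7\kappa_1+54\sigma}{41}
\ \le\ \frac{60}{41}(n+\kappa+\sigma)\ =\ \frac{60}{41}\OPT .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multipath}]
We follow the reduction in~\cite{ADMPV25}. We may assume that $G$ is connected, since its components can be treated separately. Let $\OPT$ now denote the optimum of the Multi-Path instance, and let $\Delta:=\sum_i\dist(s_i,t_i)$.

Closing the walks of an optimal solution by shortest paths shows that the instance with depots $\{s_1,\dots,s_k\}$ has optimum at most $\OPT+\Delta$. Apply Theorem~\ref{thm:main} to this instance, and assign each closed walk to one pair whose source is its depot. Each pair first traverses its closed walk, if it has one, and then a shortest $s_i$-$t_i$ path. The total cost is at most $\frac{60}{41}(\OPT+\Delta)+\Delta$.
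\end{proof}

\section{Conclusion}
Graphic Multi-Depot TSP can be approximated within $60/41$ on all graphs and for any number of depots. So the factor $3/2$ is not a barrier for this problem, and the approach of M\"omke and Svensson remains useful when an optimal solution has many components.

Our factor does not reach those known for a single depot. In the worst case of our analysis, an optimal solution has about $40$ clients per run, while the cycles of Section~\ref{sec:cover} are very short and avoid the depots. It would be interesting to know whether the ear decompositions of~\cite{SV14} can give $7/5$ in this regime.

Both algorithms use that every component can be reconnected at cost $2$, so they give no guarantee for general metrics. We do not resolve whether the factor $3/2$ can be attained there for arbitrarily many depots. For Graphic Multi-Path TSP, Theorem~\ref{thm:multipath} gives a factor below $3/2$ only when $\Delta<\frac{3}{202}\OPT$.

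\end{document}
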